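\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}

\title{Dihedral rigidity for $n$-prisms by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chao Li's dihedral rigidity theorem. For $n\le 7$, a Riemannian polyhedron that maps with nonzero degree onto a non-obtuse Euclidean $n$-prism, and has nonnegative scalar curvature, weakly mean convex faces and dihedral angles at most those of the prism, is itself a Euclidean prism. No spin condition is assumed. The corners are removed before any minimal hypersurface is constructed, so the proof needs neither free boundary regularity theory nor elliptic estimates at corners.
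\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{G1} suggested in 2014 that lower bounds on scalar curvature can be detected by comparing polyhedra, much as lower bounds on sectional curvature are detected by comparing triangles. The model statement is the following.

\begin{conj}[Dihedral rigidity]\label{conj}
Let $g$ be a Riemannian metric on a convex polyhedron $P\subset\RR^n$. If the scalar curvature is nonnegative, the faces are weakly mean convex, and no dihedral angle exceeds its Euclidean value, then $(P,g)$ is isometric to a Euclidean polyhedron.
\end{conj}

In the plane this is a consequence of the Gauss--Bonnet formula. For cubes, Gromov ruled out strict inequalities by reflecting the cube to a torus. Li used minimal surfaces to prove the conjecture for many three-dimensional polyhedra \cite{Li1} and for prisms of dimension at most seven \cite{Li2}. General convex polyhedra have since been treated with Dirac operators by Wang--Xie--Yu \cite{WXY} and by Bi \cite{Bi}, the latter building on Brendle \cite{Br} and Brendle--Wang \cite{BW}. These results do not contain Li's theorem on prisms, which allows the polyhedron to have any topology, spin or not. For smooth strictly convex models the spin condition was recently removed in \cite{WWXZ}, by a descent through singular capillary hypersurfaces.

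Our purpose is to prove Li's theorem using only smooth minimal hypersurfaces in closed manifolds.

\begin{defi}
A \emph{prism} is a product $P=P_0\times[0,1]^{n-2}$, where $P_0\subset\RR^2$ is a convex polygon with all angles at most $\pi/2$. We write $P_i$ for its faces of codimension one and $\alpha_{ij}$ for its dihedral angles.
\end{defi}

\begin{defi}
A \emph{Riemannian polyhedron} is a compact, connected, oriented domain $M=\{x_1\ge0,\dots,x_m\ge0\}$ in a smooth $n$-manifold with a $C^2$ metric $g$. Here the $x_i$ are $C^2$ functions, and at each point of $M$ those that vanish have linearly independent differentials. The \emph{faces} of $M$ are the sets $F_i=M\cap\{x_i=0\}$, which may be disconnected. The interior dihedral angle along $F_i\cap F_j$ is denoted by $\gamma_{ij}$.

We say that $M$ is \emph{over-prism of type $P$} if its faces are indexed by those of $P$, and there is a continuous map $\Phi:M\to P$ of nonzero degree with $\Phi(F_i)\subset P_i$.
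\end{defi}

This includes the over-prism polyhedra of \cite{Li2}. Those are locally orthants, with $C^{2,\alpha}$ faces and metric (see Section 2 and Appendix B there), and their map $\Phi$ has degree one.

\begin{theo}\label{main}
Let $2\le n\le7$, and let $(M^n,g)$ be over-prism of type $P$. Assume that
\begin{enumerate}
\item the scalar curvature satisfies $R\ge0$;
\item the mean curvature of each face satisfies $H\ge0$;
\item $\gamma_{ij}\le\alpha_{ij}$ along each $F_i\cap F_j$.
\end{enumerate}
Then $(M,g)$ is isometric to a Euclidean prism $K_0\times[0,\ell_1]\times\dots\times[0,\ell_{n-2}]$, where the polygon $K_0$ has the same angles as $P_0$.
\end{theo}

With equality in (3), this is \cite[Theorem 1.6]{Li2}. The version with inequalities is derived there from a bending construction sketched by Gromov \cite{G2}. Here it is proved directly.

Li's proof slices $M$ by free boundary minimal hypersurfaces that run into the corners. It requires an Allard-type theorem in polyhedral domains \cite{EL}, a strong maximum principle for free boundary varifolds, and Schauder and curvature estimates at corners. Rigidity is then obtained from a dense family of minimizers. We use none of these. Apart from textbook material, we quote only two classical results.
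\begin{itemize}
\item[(I)] In a closed oriented Riemannian manifold of dimension $n\le7$, each nonzero integral homology class of degree $n-1$ has an area-minimizing representative. It is an integer combination of disjoint, smooth, closed, oriented hypersurfaces \cite[Chapter 5]{F}, \cite[\S37]{Si}.
\item[(II)] A Ricci-flat $C^2$ metric in dimension $n\ge3$ is real analytic in harmonic coordinates \cite[Theorem 5.2]{DK}.
\end{itemize}

\subsection{Outline of the proof}
We replace conditions (1) and (2) by a single condition on the quadratic form
\[
Q_M(u)=\int_M\bigl(4|\nabla u|^2+Ru^2\bigr)+2\int_{\partial M}Hu^2,\qquad u\in H^1(M).
\]
Call a quadratic form \emph{positive} if it is positive on every $u\neq0$.

\begin{theo}\label{spectral}
Let $2\le n\le 7$, and let $(M^n,g)$ be over-prism of type $P$ with $\gamma_{ij}\le\alpha_{ij}$. Then $Q_M$ is not positive.
\end{theo}

Positivity is an open condition, and it survives curvature errors that are bounded below and supported on small sets. Very crude smoothings are therefore enough. Assuming that $Q_M$ is positive, we make the angle inequalities strict and double $M$ across its $n-2$ pairs of opposite faces. This changes the model to $P_0\times T^{n-2}$. We then round the remaining edges and double once more. The result is a closed manifold modelled on $S^2\times T^{n-2}$, in which the exterior angles of $P_0$ have become a two-form of period $4\pi$. The Schoen--Yau descent and the Gauss--Bonnet formula give a contradiction.

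Theorem \ref{spectral} puts no condition on $R$ or $H$, so it applies to perturbations of $g$. A first variation then shows that the polyhedron in Theorem \ref{main} is Ricci-flat with totally geodesic faces. Applying this conclusion again, after pushing a face inward, shows that it is flat.

\subsection{Relation to earlier work}
The individual steps have precedents. Doubling across a mean convex boundary goes back to Gromov--Lawson \cite{GL}; see also Miao \cite{M}. Its repeated use at non-obtuse corners is Gromov's idea \cite{G1,G2}. It was developed by Nuchi \cite{N} and Yu \cite{Y}, and He--Li \cite{HL} prove a general smoothing theorem for Coxeter gluings. Gromov also discusses rigidity for reflection domains \cite{G1,G3}, and notes in \cite{G3} that prisms over general triangles are not of this kind.

Rounding an edge while recording the turning of its normal is the method of \cite{G3,Br,BW,Bi}, and the last three absorb the resulting errors in integral estimates. Our Proposition \ref{round} is a version of the construction of Wang--Xie \cite[Section 2.2]{WX} for the product of $S^2$ and a polygon. Proposition \ref{descent} is the argument of Schoen--Yau \cite{SY1,SY2}; compare Zhu \cite{Z}. The first variation argument is that of Bourguignon and Kazdan--Warner \cite{KW}. Other spectral forms of dihedral rigidity are studied by Chai \cite{C}.

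What we add is the use of the one form $Q_M$ throughout, the short doubling argument that this permits, and a rigidity proof that solves no equation on a domain with corners.

\section{Preliminaries on polyhedra, positive forms and minimal hypersurfaces}

\subsection{Local geometry of the faces}
Let $\nu$ be the outward unit normal of a face, $A$ its second fundamental form, and $H=\tr A$. Euclidean balls have $H>0$. In terms of defining functions,
\begin{equation}\label{faces}
H=-\frac{\tr_{TF_i}\nabla^2x_i}{|\nabla x_i|}\quad\text{on }F_i,\qquad
\cos\gamma_{ij}=-\frac{\langle dx_i,dx_j\rangle}{|dx_i|\,|dx_j|}.
\end{equation}
We call $M$ \emph{smooth} if $g$ and the $x_i$ are smooth.

We also use the term over-prism when some interval factors of $P$ are replaced by circles. Among the points of $\partial M$, only those of $F_i$ can map to the interior of $P_i$. Hence $\Phi:F_i\to P_i$ has the same degree as $\Phi$, up to sign. By iteration the same holds over every nonempty intersection of faces of $P$. In particular, the corresponding faces of $M$ intersect.

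The next lemma explains the role of non-obtuse angles.

\begin{lemm}\label{angle}
Suppose that $\gamma_{ij}\le\pi/2$ at a point, and let $Z$ be a vector there with $dx_i(Z)\,dx_j(Z)\ge0$. Replace the inner product $g^{-1}$ on covectors by $g^{-1}-Z\otimes Z$, assumed positive definite on the span of $dx_i$ and $dx_j$. Then $\gamma_{ij}$ does not increase. It decreases if $dx_i(Z)\,dx_j(Z)>0$.
\end{lemm}

\begin{proof}
In \eqref{faces}, the nonnegative number $-\langle dx_i,dx_j\rangle$ grows by $dx_i(Z)\,dx_j(Z)$, while $|dx_i|$ and $|dx_j|$ do not grow.
\end{proof}

\subsection{Stability of positive forms}
Write $D_g(u)=4\int_M|\nabla u|_g^2\,dV_g$. Recall that the maps from $H^1(M)$ to $L^2(M)$ and to $L^2(\partial M)$ are compact.

\begin{lemm}\label{stable}
Let $g_\ep$ be measurable metrics on $M$ with $C^{-1}g\le g_\ep\le Cg$, converging to $g$ almost everywhere as $\ep\to0$. Let $p$ and $p_\ep$ be quadratic forms on $H^1(M)$ such that, along any sequence $\ep\to0$,
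\begin{equation}\label{liminf}
u_\ep\rightharpoonup u\ \text{ in }H^1(M)\quad\Longrightarrow\quad\liminf p_\ep(u_\ep)\ge p(u).
\end{equation}
If $D_g+p$ is positive, then so is $D_{g_\ep}+p_\ep$ for small $\ep$.

Condition \eqref{liminf} holds if $p_\ep(u)=\int_MV_\ep u^2+\int_{\partial M}B_\ep u^2$, where $V_\ep$ and $B_\ep$ are uniformly bounded below and converge almost everywhere to the corresponding coefficients of $p$.
\end{lemm}

\begin{proof}
Otherwise there is a sequence with $\|u_\ep\|_{H^1}=1$, $D_{g_\ep}(u_\ep)+p_\ep(u_\ep)\le0$ and $u_\ep\rightharpoonup u$. Write $D_{g_\ep}(u_\ep)=4\int|a_\ep\nabla u_\ep|^2\,dV_g$, where the endomorphisms $a_\ep$ are uniformly bounded and tend to the identity almost everywhere. Then $a_\ep\nabla u_\ep\rightharpoonup\nabla u$ in $L^2$, so $\liminf D_{g_\ep}(u_\ep)\ge D_g(u)$. Hence $D_g(u)+p(u)\le0$, which forces $u=0$. Now \eqref{liminf} gives $D_{g_\ep}(u_\ep)\to0$. Since also $u_\ep\to0$ in $L^2$, this contradicts $\|u_\ep\|_{H^1}=1$.

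The last assertion follows from the two compact maps and Fatou's lemma.
\end{proof}

\begin{coro}\label{strict}
If Theorem \ref{spectral} fails, then it fails for a smooth polyhedron with $\gamma_{ij}<\alpha_{ij}$ everywhere.
\end{coro}

\begin{proof}
By a partition of unity, choose a smooth vector field $Z$ with $dx_i(Z)>0$ on $F_i$ for all $i$. Replace $g^{-1}$ by $g^{-1}-\ep Z\otimes Z$. The angle inequalities become strict by Lemma \ref{angle}, and for small $\ep$ the form $Q_M$ remains positive by Lemma \ref{stable}.

Next approximate the metric and the $x_i$ in $C^2$ by smooth ones. The new polyhedron is identified with $M$ by a face-preserving $C^1$ diffeomorphism close to the identity. Under it, the metric, $R$, $H$ and the angles change by uniformly small amounts. So the inequalities stay strict, and Lemma \ref{stable} applies again.
\end{proof}

\subsection{Dimension descent in closed manifolds}
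We norm two-forms so that $|e^1\wedge e^2|=1$ for orthonormal covectors $e^1,e^2$.

\begin{prop}\label{descent}
Let $X^n$ be a closed, connected, oriented, smooth Riemannian manifold with $2\le n\le7$. Let $\omega$ be a closed two-form with periods in $4\pi\ZZ$, and suppose that $[\omega]\cup a_1\cup\dots\cup a_{n-2}\ne0$ for some $a_k\in H^1(X;\ZZ)$. If $V$ is a smooth function with $V\ge2|\omega|$, then $Q_X(u)-\int_XVu^2$ is not positive.
\end{prop}

\begin{proof}
If $n=2$, then $\int_XV\ge2|\int_X\omega|\ge8\pi$, whereas $Q_X(1)=4\pi\chi(X)\le8\pi$.

Let $n\ge3$ and suppose that the form is positive. Write its first eigenfunction as $e^{\phi/2}$. Then
\begin{equation}\label{eigen}
R-2\Delta\phi-|\nabla\phi|^2=V+\lambda,\qquad\lambda>0.
\end{equation}
Apply (I) to the metric $e^{2\phi/(n-1)}g$ and the class Poincar\'e dual to $a_{n-2}$. On some component $\Sigma$ of the minimizer, $[\omega]\cup a_1\cup\dots\cup a_{n-3}$ is nonzero. Since $\Sigma$ is a stable critical point of $\int_\Sigma e^\phi$, we have $H=-\partial_\nu\phi$ and
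\[
\int_\Sigma\Bigl(|\nabla_\Sigma w|^2-\bigl(|A|^2+\Ric(\nu,\nu)-\nabla^2\phi(\nu,\nu)\bigr)w^2\Bigr)e^\phi\ge0
\]
for all $w$. We combine \eqref{eigen} with the identities
\[
2\Ric(\nu,\nu)=R-R_\Sigma+H^2-|A|^2,\qquad
\nabla^2\phi(\nu,\nu)=\Delta\phi-\Delta_\Sigma\phi+H^2
\]
and $|\nabla\phi|^2=|\nabla_\Sigma\phi|^2+H^2$ to get
\[
2\bigl(|A|^2+\Ric(\nu,\nu)-\nabla^2\phi(\nu,\nu)\bigr)
=V+\lambda-R_\Sigma+|A|^2+2\Delta_\Sigma\phi+|\nabla_\Sigma\phi|^2 .
\]
Put $w=e^{-\phi/2}v$ and integrate the term $v^2\Delta_\Sigma\phi$ by parts. The stability inequality becomes
\[
Q_\Sigma(v)-\int_\Sigma Vv^2\ \ge\ \int_\Sigma(\lambda+|A|^2)v^2+2\int_\Sigma\bigl|\nabla_\Sigma v-\tfrac12v\nabla_\Sigma\phi\bigr|^2 .
\]
So the left side is a positive form. The hypotheses on $\omega$ and $V$ pass to $\Sigma$, and this contradicts the case of dimension $n-1$.
\end{proof}

\section{Ancillary constructions: doubling and rounding}

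Fix a smooth even function $\psi_1$ with $\psi_1(s)=|s|$ for $|s|\ge1$ and $\psi_1''>0$ on $(-1,1)$. Put $\psi(s)=\ep\psi_1(s/\ep)$. On $[-\ep,\ep]$ we have
\[
|s|\le\psi\le\ep,\qquad|\psi'|\le1,\qquad0\le\psi''\le C/\ep,\qquad\int_0^\ep\psi''=1.
\]
All constants, including those in $O(\cdot)$, are independent of $\ep$.

\subsection{Doubling across a face}
Let $M$ be a smooth Riemannian polyhedron whose dihedral angles are all less than $\pi/2$, and let $F$ be a union of disjoint faces. The case $F=\partial M$ is allowed. Extend $F$ slightly beyond $M$ and take Fermi coordinates $(y,t)$ along the extension. Near $F$,
\[
g=dt^2+g_t,\qquad M=\{t\ge0,\ x_j(y,t)\ge0\},
\]
where $j$ runs over the other faces. Since the angles are acute,
\begin{equation}\label{acute}
\partial_tx_j=\langle dt,dx_j\rangle<0\quad\text{on $F_j$ near $F$.}
\end{equation}

Remove the part $t<\ep$ from two copies of $M$, and join what is left by the \emph{neck}
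\[
\{(y,s):|s|\le\ep,\ x_j^\ep(y,s)\ge0\},\qquad x_j^\ep(y,s)=x_j(y,\psi(s)),
\]
with the metric $g_\ep=ds^2+g_{\psi(s)}$. Call the result $M_\ep$. The differentials $d_yx_j$ of the $x_j$ that vanish at a point near $F$ are independent. So $M_\ep$ is a smooth Riemannian polyhedron for small $\ep$.

To compare $M_\ep$ with $M$, choose a vector field $Y$ near $F$ that is tangent to all the $F_j$ and has $dt(Y)=1$. If $F=\partial M$, take $Y=\partial_t$. The flow of $Y$ gives a collar $(z,t)\mapsto(y(z,t),t)$, with $z\in F$. The map
\[
(z,s)\mapsto\bigl(y(z,\psi(s)),s\bigr)
\]
identifies the neck with $F\times[-\ep,\ep]$. It thus identifies each half of $M_\ep$ with $M$, and $M_\ep$ with the double of $M$ along $F$. On each half, $g_\ep$ is uniformly equivalent to $g$ and equals $g$ outside the neck. On the neck, $dV_{g_\ep}=(1+O(\ep))\,dA_F\,ds$.

\begin{prop}\label{double}
Let $b$ be a smooth function on $F$ such that $Q_M(u)-2\int_Fbu^2$ is positive. For small $\ep$:
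\begin{enumerate}
\item every dihedral angle of $M_\ep$ is at most the angle between the same two faces at some point of $M$;
\item the form $Q_{M_\ep}(u)-2\int_{\mathrm{neck}}\psi''(s)\,b(z)\,u^2$ is positive.
\end{enumerate}
\end{prop}

\begin{proof}
On the neck,
\[
\langle dx_j^\ep,dx_k^\ep\rangle_{g_\ep}=\langle dx_j,dx_k\rangle_g-(1-\psi'^2)\,\partial_tx_j\,\partial_tx_k,
\]
where the right side is evaluated at $(y,\psi(s))$. So (1) follows from \eqref{acute} and Lemma \ref{angle}, with $Z=(1-\psi'^2)^{1/2}\partial_t$.

For (2), note that $g_\ep$ and $x_j^\ep$ have bounded first derivatives in the coordinates $(y,s)$. Their only unbounded second derivatives are
\[
\partial_s^2g_\ep=\psi''\,\partial_tg_t+O(1),\qquad\partial_s^2x_j^\ep=\psi''\,\partial_tx_j+O(1).
\]
The second of these, with \eqref{faces} and \eqref{acute}, shows that the faces of $M_\ep$ have $H\ge-C$. The first enters the scalar curvature through the term $-\tr\partial_s^2g_\ep$. The mean curvature of $F$ is $H_F=-\frac12\tr\partial_tg_t|_{t=0}$, so
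\[
R_{g_\ep}=2\psi''(s)H_F(z)+O(1)\quad\text{on the neck.}
\]

The form in (2) is the sum of its contributions from the two halves, and it suffices to show that each is positive. Viewed on $M$, each contribution is
\[
D_{g_\ep}(u)+p_\ep(u)+2\int_0^\ep\psi''(s)\int_F(H_F-b)\,u(z,s)^2\,dA_F\,ds .
\]
Here $p_\ep$ is given by coefficients on $M$ and on $\partial M\setminus F$ that are uniformly bounded below and agree with those of $Q_M$ for $s>\ep$. If $u_\ep\rightharpoonup u$ in $H^1(M)$, then
\[
\|u_\ep(\cdot,s)-u_\ep(\cdot,0)\|_{L^2(F)}\le C\sqrt s,\qquad u_\ep(\cdot,0)\to u\ \text{ in }L^2(F).
\]
As $\int_0^\ep\psi''=1$, the last term evaluated at $u_\ep$ tends to $2\int_F(H_F-b)u^2$. Lemma \ref{stable} now gives (2).
\end{proof}

\subsection{Rounding the remaining edges}
Now let $M$ be over-prism of type $P_0\times T^{n-2}$, and let $\tau:M\to T^{n-2}$ be the second component of $\Phi$. Number the faces cyclically. The edges $E_i=F_i\cap F_{i+1}$ are disjoint closed manifolds, and $\tau:E_i\to T^{n-2}$ has nonzero degree.

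\begin{prop}\label{round}
Suppose that $M$ is smooth, $\gamma_{ij}\le\alpha_{ij}$, and $Q_M$ is positive. Then there are a domain $N\subset M$ with smooth boundary and a smooth map $\theta:\partial N\to\RR/2\pi\ZZ$ such that $(\theta,\tau):\partial N\to S^1\times T^{n-2}$ has nonzero degree and
\[
Q_N(u)-2\int_{\partial N}|d\theta|\,u^2\quad\text{is positive.}
\]
\end{prop}

\begin{proof}
Fix an edge $E=E_i$. Let $\gamma(z)$, $z\in E$, be its dihedral angle, and let $\alpha$ be the model angle. Normalize the defining functions so that $|dx_i|=|dx_{i+1}|=1$ on $E$, and put
\[
t=x_i-x_{i+1},\qquad r=x_i+x_{i+1}.
\]
A neighborhood of $E$ in $M$ has the form $\{(z,t,r):z\in E,\ r\ge|t|\}$. Along $E$ we have $dt\perp dr$ and $|dt|/|dr|=\kappa$, where $\kappa(z)=\cot(\gamma(z)/2)$. Define $N$ by replacing $r\ge|t|$ with $r\ge\psi(t)$ near each edge.

On the rounded strip $\{r=\psi(t),\ |t|\le\ep\}$, the defining function $x=r-\psi(t)$ has Hessian $-\psi''dt^2+O(1)$. Write $\nabla^\top$ for the gradient along the strip. Then
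\[
\frac{|\nabla^\top t|}{|dx|}=\frac{|dt\wedge dr|}{|dx|^2}=\frac{\kappa}{1+\kappa^2\psi'^2}+O(\ep).
\]
Put $\beta=\arctan(\kappa(z)\psi'(t))$. By \eqref{faces},
\begin{equation}\label{turn}
H=\frac{\kappa\psi''}{1+\kappa^2\psi'^2}\,|\nabla^\top t|+O(1)=|\nabla^\top\beta|+O(1).
\end{equation}
Note that $\beta=\pm(\pi-\gamma)/2$ for $\pm t\ge\ep$.

The exterior angles of $P_0$ sum to $2\pi$. So we can choose $\theta_i\in\RR/2\pi\ZZ$ with $\theta_{i+1}-\theta_i=\pi-\alpha_{i,i+1}$ for every $i$. Put $\theta=\theta_i$ on $F_i\cap\partial N$, and
\[
\theta=\theta_i+\frac{\pi-\alpha}2+\frac{\pi-\alpha}{\pi-\gamma(z)}\,\beta
\]
on the strip near $E_i$. This defines a smooth map. Since $\gamma\le\alpha$, \eqref{turn} gives $H-|d\theta|\ge-C$ on the strips. The midpoint of the arc from $\theta_1$ to $\theta_2$ is a regular value of $\theta$, and its preimage is a parallel copy of $E_1$. Hence $(\theta,\tau)$ has nonzero degree.

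Finally, let $\chi$ be a fixed cutoff function equal to $1$ near $0$. The maps
\[
(z,t,r)\mapsto\bigl(z,\ t,\ r+\chi(r)(\psi(t)-|t|)\bigr)
\]
give uniformly bi-Lipschitz homeomorphisms $M\to N$, equal to the identity where $|t|\ge\ep$. Pull back $Q_N(u)-2\int|d\theta|u^2$ to $M$. Its coefficients are uniformly bounded below. Both they and the metric converge almost everywhere to those of $Q_M$. By Lemma \ref{stable}, the form is positive for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Suppose that $Q_M$ is positive. By Corollary \ref{strict}, we may assume that $M$ is smooth and that $\gamma_{ij}<\alpha_{ij}\le\pi/2$.

Apply Proposition \ref{double} with $b=0$, taking for $F$ the two faces over the ends of one interval factor. The double is again smooth, with strict angle inequalities and a positive form. By doubling $\Phi$, we see that it is over-prism, with that interval replaced by a circle. After $n-2$ such steps the type is $P_0\times T^{n-2}$, and Proposition \ref{round} provides $N$, $\theta$ and $\tau$.

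By Lemma \ref{stable}, there is a smooth function $b>|d\theta|$ on $\partial N$ for which $Q_N(u)-2\int_{\partial N}bu^2$ is still positive. Apply Proposition \ref{double} with $F=\partial N$, and let $X=N_\ep$ be the resulting closed manifold. On its neck $\partial N\times[-\ep,\ep]$ define
\[
V=2\psi''(s)\,b,\qquad\omega=\psi''(s)\,ds\wedge d\theta,
\]
and extend both by zero. Then $Q_X(u)-\int_XVu^2$ is positive, $\omega$ is closed, and $V\ge2|\omega|$ for small $\ep$.

The form $\frac12\psi''ds$ has integral one across the neck, so it represents the Thom class of $\partial N$ in $X$. Hence $\omega$ has periods in $4\pi\ZZ$. Extend $\tau$ to $X$ by reflection, and let $a_k$ be the pullbacks of the standard generators of $H^1(T^{n-2};\ZZ)$. Then
\[
\bigl\langle[\omega]\cup a_1\cup\dots\cup a_{n-2},[X]\bigr\rangle=\pm4\pi\deg(\theta,\tau)\ne0.
\]
This contradicts Proposition \ref{descent}.
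\end{proof}

\section{Rigidity and splitting}

Throughout this section, $(M,g)$ satisfies the hypotheses of Theorem \ref{main}.

\begin{prop}\label{ricci}
The metric $g$ is Ricci-flat, the faces are totally geodesic, and $\gamma_{ij}=\alpha_{ij}$.
\end{prop}

\begin{proof}
By Theorem \ref{spectral}, $Q_M(u)\le0$ for some $u\ne0$. Since $R\ge0$ and $H\ge0$, the function $u$ is constant, and $R=0$, $H=0$.

Let $h$ be a smooth symmetric two-tensor whose support avoids the points where some $\gamma_{ij}$ equals $\alpha_{ij}$. For small $|\sigma|$, the metric $g+\sigma h$ satisfies the angle inequalities, so its form $Q_\sigma$ is not positive. Its scalar and mean curvatures are $O(\sigma)$. If $c$ is a constant and $\int_Mv=0$, the Poincar\'e and trace inequalities give
\begin{align*}
Q_\sigma(c+v)&\ge c^2Q_\sigma(1)-C|\sigma c|\,\|v\|_{H^1}+C^{-1}\|v\|_{H^1}^2\\
&\ge c^2\bigl(Q_\sigma(1)-C'\sigma^2\bigr)+(2C)^{-1}\|v\|_{H^1}^2 .
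\end{align*}
Therefore $Q_\sigma(1)\le C'\sigma^2$ for both signs of $\sigma$, and $\frac d{d\sigma}Q_\sigma(1)=0$ at $\sigma=0$.

Put $W=\Div h-d\tr h$. The standard variation formulas are
\[
\dot R=\Div W-\langle\Ric,h\rangle,\qquad
2\dot H=-W(\nu)-\Div_{F_i}\bigl(h(\nu,\cdot)^\top\bigr)-\langle A,h\rangle .
\]
Let $\eta_i$ be the outward unit conormal of $\partial F_i$ in $F_i$. Integrating, we find
\begin{equation}\label{variation}
\int_M\langle\Ric,h\rangle+\sum_i\int_{F_i}\langle A,h\rangle+\sum_i\int_{\partial F_i}h(\nu_i,\eta_i)=0 .
\end{equation}
Taking $h$ supported in the interior gives $\Ric=0$. Taking $h$ supported away from the edges then gives $A=0$.

Suppose that $\gamma_{ij}<\alpha_{ij}$ at some point. By continuity we may assume that the point lies on no third face. Then \eqref{variation} holds for every $h$ supported near it. Along $F_i\cap F_j$,
\[
h(\nu_i,\eta_i)+h(\nu_j,\eta_j)=\frac{2h(\nu_i,\nu_j)+\cos\gamma_{ij}\,\bigl(h(\nu_i,\nu_i)+h(\nu_j,\nu_j)\bigr)}{\sin\gamma_{ij}} .
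\]
We can choose $h$ so that this is nonnegative and not identically zero, which contradicts \eqref{variation}.
\end{proof}

For $1\le k\le n-2$, let $F_k^0$ and $F_k^1$ be the faces of $M$ over the two ends of the $k$-th interval factor.

\begin{prop}\label{split}
The distance function $t$ from $F=F_k^0$ has parallel gradient near $F$.
\end{prop}

\begin{proof}
Extend $F$ slightly, and for now let $t$ be the signed distance from the extension. The normal exponential map is a $C^1$ diffeomorphism near the zero section. So $\nabla t$ is $C^1$, $t$ is $C^2$, and short normal geodesics are pairwise disjoint.

Let $S$ be $M$ or an intersection of faces other than $F$. By Proposition \ref{ricci}, $S$ is totally geodesic and orthogonal to $F$. We claim that the short normal geodesics from $S\cap F$ stay in $S$ and fill out $S$ near $F$. Argue by induction on $\dim S$. A normal geodesic from an interior point of $S\cap F$ stays in $S$ until it reaches a smaller intersection of faces. It cannot reach one, because those are already filled by other normal geodesics. The geodesics then fill out $S$ near $F$ by invariance of domain.

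Thus $t$ is the distance from $F$, and $\nabla t$ is tangent to the other faces. For small $\rho>0$, the polyhedron $M_\rho=M\cap\{t\ge\rho\}$ is therefore over-prism of type $P$, with the same dihedral angles as $M$. Along the normal geodesics,
\[
\partial_t\Delta t=-|\nabla^2t|^2-\Ric(\nabla t,\nabla t)\le0,\qquad\Delta t=0\ \text{ on }F.
\]
So the new face $\{t=\rho\}$ has outward mean curvature $-\Delta t\ge0$, and $M_\rho$ satisfies the hypotheses of Theorem \ref{main}. By Proposition \ref{ricci} applied to $M_\rho$, this face is totally geodesic. Hence $\nabla^2t=0$ on $\{t=\rho\}$ for all small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $g$ is flat. For $n=2$ this is part of Proposition \ref{ricci}. For $n\ge3$, take a point on all of the faces $F_1^0,\dots,F_{n-2}^0$. Near it, Proposition \ref{split} gives $n-2$ orthonormal parallel vector fields. The curvature tensor is then determined by the sectional curvature of the orthogonal plane, which is $R/2=0$. So $g$ is flat on a nonempty open set. By (II) and connectedness, it is flat everywhere.

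It remains to identify $M$. Its faces are totally geodesic, so $M$ is locally isometric to convex Euclidean cones. Shortest paths in the universal cover therefore develop to straight segments, and the developing map is an isometry onto a closed convex set $K\subset\RR^n$. Since $M$ has a vertex, $K$ contains no line. If $K$ were unbounded, it would contain arbitrarily long segments. Moving their midpoints into a compact set by deck transformations would produce a line in the limit. So $K$ is a compact polytope. The deck group acts freely and fixes the center of mass of $K$, hence is trivial. Thus $M=K$.

Let $G\subset F_k^0$ be a facet of $K$. It is orthogonal to its neighbors, so $K$ lies in the right cylinder over $G$. Follow the one-dimensional edge of $K$ that leaves a vertex of $G$ in the normal direction, and let $G'$ be the facet on which it ends. This edge lies in $n-1$ faces of $M$, and the only other faces that can meet their intersection are $F_k^0$ and $F_k^1$. So $G'$ is also orthogonal to its neighbors. It is therefore parallel to $G$, and $K$ lies in the right cylinder over $G'$ as well. By convexity, $K=G\times[0,\ell_k]$.

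The $n-2$ directions obtained in this way are mutually orthogonal. Hence $K=K_0\times[0,\ell_1]\times\dots\times[0,\ell_{n-2}]$ for a convex polygon $K_0$, whose sides lie over sides of $P_0$. By Proposition \ref{ricci}, each vertex of $K_0$ has the same angle as the vertex of $P_0$ below it. Every vertex of $P_0$ occurs, because $\Phi$ has nonzero degree. It occurs only once, because the exterior angles of both polygons sum to $2\pi$.
\end{proof}

\end{document}
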